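\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observ}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Sets affinely resilient to erosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pegden characterized the subsets of $\R^n$ which are similar to their erosion by a ball; the bounded ones are the convex bodies with an inscribed ball. We give a characterization in which the ball may be any convex body and the similarity any affine bijection. For bounded sets, we determine exactly when each half of Pegden's conclusion, convexity and the presence of an inscribed body, remains true. For erosion by a ball, convexity is decided by the smallest and largest moduli $\lambda,\Lambda$ of the eigenvalues of the map. It is forced if $\lambda>\Lambda^2$, it is not forced if $\lambda<\Lambda^2$, and if $\lambda=\Lambda^2$ the answer depends on the Jordan form.
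\end{abstract}

\section{Introduction}

Let $K\subset\R^n$ be a compact convex set with nonempty interior $U$ and support function $h$. The \emph{erosion} of a set $X\subset \R^n$ by $K$ is
\[
e_K(X)=\{x: x+U\subset X\}=\R^n\setminus(X^C-U),
\]
where $X^C$ is the complement of $X$, and sums and differences of sets are taken pointwise. If $K$ is the ball of radius $r$ about the origin, erosion deletes the points at distance less than $r$ from $X^C$.

Pegden \cite{peg} found all the sets which are similar to their erosion by a ball. His main theorem says that a bounded set has this property for the radius $r$ exactly when it is closed, convex, and has an inscribed ball of radius $>r$. For general $K$ there is a classical result, which assumes convexity and allows only homotheties: a convex body is homothetic to one of its proper inner parallel bodies relative to $K$ if and only if it is homothetic to a tangential body of $K$ \cite[Lemma 3.1.14]{sch}. We remove the restrictions in both results by answering the following question. \textbf{Given any $K$ and any affine bijection $\sigma(x)=Ax+b$, which sets satisfy $e_K(X)=\sigma(X)$?}

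With $K$ and $\sigma$ understood, we call a nonempty solution \emph{resilient}. Some new examples are easy to find. Eroding a rectangle by a small disc gives an affine copy of it, although the rectangle need not have an inscribed circle. If $K$ is a regular hexagon centered at the origin, then the six-pointed star obtained by extending the sides of $2K$ erodes to a copy of half the size, although it is not convex. Less obviously, there are bounded nonconvex resilient sets even when $K$ is a disc (Example \ref{x.spool}).

Call $A$ a \emph{contraction} if its eigenvalues all have modulus $<1$. Bounded resilient sets exist only in this case (Observation \ref{o.core}). Whenever $A$ is a contraction we put the origin at the fixed point of $\sigma$, so that $b=0$. The role of Pegden's ball is then played by the \emph{core}
\[
F=K+AK+A^2K+\cdots,
\]
a compact convex set with support function $h_F$. A boundary point of a closed convex set is \emph{regular} if only one supporting hyperplane passes through it. The next definition follows \cite{peg}.

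\begin{definition}
A convex body $F$ is \emph{inscribed} in a closed convex set $X\supset F$ if it meets the supporting hyperplane at each regular point of $X$.
\end{definition}

Call $A$ \emph{conformal} if it is conjugate to a multiple of an orthogonal matrix. Throughout, we write
\[
M=(A^{\mathsf T})^{-1},\qquad \delta(u,v)=h(u)+h(v)-h(u+v)\geq 0.
\]
Our main theorem on bounded sets is the following.

\begin{theorem}\label{t.bounded}
Let $A$ be a contraction.
\begin{enumerate}
\item[(a)] All bounded resilient sets are convex if and only if
\begin{equation}\label{e.star}
\sum_{j\geq1}\delta(M^ju,M^jv)=\infty\quad\text{for all linearly independent }u,v.
\end{equation}
\item[(b)] The convex resilient sets are exactly the sets
\[
\{x:\ip{x}{M^ka}\leq h_F(M^ka)+c\ \text{ for all }k\in\Z\text{ and }(a,c)\in\Gamma\},
\]
where $\Gamma$ is any set of pairs with $a\in\R^n\setminus\{0\}$ and $c\geq0$.
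\item[(c)] The core is inscribed in every bounded convex resilient set if and only if $A$ is conformal. In that case it suffices to take $c=0$ in (b).
\end{enumerate}
\end{theorem}

For balls, condition \eqref{e.star} can be read off from the Jordan form.

\begin{theorem}\label{t.ball}
Let $K$ be a Euclidean ball and $A$ a contraction. Let $\lambda$ and $\Lambda$ be the smallest and largest moduli of its eigenvalues, and let $d$ be the largest size of a complex Jordan block whose eigenvalue has modulus $\lambda$. Then all bounded resilient sets are convex if and only if
\[
\lambda>\Lambda^2,\qquad\text{or}\qquad \lambda=\Lambda^2\ \text{ and }\ d\leq2.
\]
\end{theorem}

We also find the normed spaces in which Pegden's theorem holds as it stands. In a space with unit ball $B$, a \emph{similarity} is an affine map whose linear part takes $B$ to a positive multiple of $B$. The norm is \emph{smooth} if every boundary point of $B$ is regular.

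\begin{corollary}\label{c.norm}
If the norm is smooth, then a nonempty bounded set is similar to its erosion by $rB$ if and only if it is closed and convex, with an inscribed ball (a translate of $RB$) of radius $R>r$. If the norm is not smooth, then some bounded nonconvex set is homothetic to its erosion by $rB$.
\end{corollary}

It remains to describe the nonconvex and the unbounded resilient sets. One statement covers all of them, for every $\sigma$. For each $u\neq0$, fix a point $s(u)\in K$ with $\ip{s(u)}{u}=h(u)$, and define
\[
\Pi(u)=\bigcup_{m\geq1}\ \sum_{j=1}^m A^{-j}\bigl(s(M^ju)-U\bigr),\qquad
\beta(y,u)=\bigl(\sigma(y)+s(Mu),\,Mu\bigr).
\]
The set $\Pi(u)$ is open and convex, and we call its translates \emph{caps}. The map $\beta$ is a bijection of $\R^n\times(\R^n\setminus\{0\})$.

\begin{theorem}\label{t.all}
For any $K$ and $\sigma$, a nonempty set $X$ is resilient if and only if
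\[
X^C=\bigcup_{(y,u)\in\Gamma}\bigl(y+\Pi(u)\bigr)
\]
for some set $\Gamma$ with $\beta(\Gamma)=\Gamma$.
\end{theorem}

\noindent\textbf{Proof idea (for a disc):} The complement of a resilient set is unchanged if we thicken it by $-U$ and then apply $\sigma^{-1}$. Repeating this, we find that each point of the complement is surrounded by a Minkowski sum of translates of the sets $-A^{-j}U$. If $K$ is the unit disc and $A=\diag(\lambda,\Lambda)$, these sets are ellipses, and the $j$th has radius of curvature $(\lambda/\Lambda^2)^j$ at its tip. Radii of curvature add under Minkowski addition. If their sum diverges, the ellipses fill out a half-plane, and the complement of a union of half-planes is convex. If it converges, they fill out a region with a rounded end, which can leave a dent in $X$.

\vspace{1em}

Several ingredients come from elsewhere. The core is known in control theory as the minimal disturbance invariant set \cite{kg}. When $K$ is a ball, Lamb, Rasmussen and Tey \cite{lrt} studied it as the attractor of a linear map with bounded noise. For balls, $\beta$ is (up to normalizing $u$) the \emph{boundary map} of Kourliouros et al.\ \cite{kou}. They show that a compact set with smooth boundary is invariant under the noisy map exactly when its unit normal bundle is invariant under $\beta$. Building solutions of a fixed point equation from infinite trajectories is the idea behind the max-plus Martin boundary of Akian, Gaubert and Walsh \cite{agw}. The use of recurrence of rotations in Section \ref{s.convex} is taken from \cite{peg}.

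Section \ref{s.convex} treats convex sets. In Section \ref{s.nonconvex} we prove Theorem \ref{t.all} and see how it specializes to Pegden's results on unbounded sets. Section \ref{s.bounded} constructs the bounded examples needed for Theorem \ref{t.bounded}, and deduces Theorem \ref{t.ball} and Corollary \ref{c.norm}. We use two standard facts about a closed convex set with interior (see \cite[Section 2.2]{sch}): its regular points are dense in its boundary, and it is the intersection of its supporting half-spaces at those points.

\section{The convex case}\label{s.convex}

For $Y\subset\R^n$, put
\[
T(Y)=\sigma^{-1}(Y-U).
\]
A nonempty set $X$ is resilient exactly when $T(X^C)=X^C$. Since $T$ preserves unions, a nonempty intersection of resilient sets is resilient. A resilient set is closed and satisfies $\sigma(X)+K\subset X$, so it has interior points.

\begin{observ}\label{o.core}
If there is a bounded resilient set, then $A$ is a contraction. If $A$ is a contraction, then every resilient set contains $F$.
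\end{observ}
\begin{proof}
Let $X$ be resilient and $x\in X$. Then $\sigma^k(x)+K+AK+\dots+A^{k-1}K\subset X$ for all $k$. If $X$ is bounded, comparing widths in the direction $v$ gives $\sum_i|(A^{\mathsf T})^iv|<\infty$ for every $v$, so $A$ is a contraction. For the second statement, let $k\to\infty$.
\end{proof}

Write $P(u,t)=\{x:\ip xu>t\}$ for $u\neq 0$. Since $\ip{Ax}{Mu}=\ip xu$, we have
\begin{equation}\label{e.half}
T\bigl(P(Mu,t)\bigr)=P\bigl(u,\ t-\ip b{Mu}-h(Mu)\bigr).
\end{equation}
Thus $T$ permutes the open half-spaces. The inverse permutation $T^{-1}$ acts continuously on the parameters $(u,t)$.

\begin{theorem}\label{t.convex}
For any $K$ and $\sigma$, a nonempty set is convex and resilient if and only if its complement is the union of a family $\mathcal P$ of open half-spaces with $T(\mathcal P)=\mathcal P$.
\end{theorem}
\begin{proof}
The `if' direction is immediate. Let $X$ be convex and resilient, and let $Y=X^C$. Let $\mathcal P$ consist of the open half-spaces $P$ with $T^kP\subset Y$ for all $k\in\Z$, and let $X'\supset X$ be the complement of their union.

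Take $y\in Y$ and $k\geq1$. As $Y$ is a union of open half-spaces and $Y=T^kY$, the point $y$ lies in a half-space $P_k$ with $T^{-k}P_k\subset Y$. It follows that $T^iP_k\subset Y$ for all $i\geq-k$. Write $P_k=P(u_k,t_k)$ with $|u_k|=1$. The numbers $t_k$ are bounded, because $P_k$ contains $y$ and misses $X$. So a subsequence of $(u_k,t_k)$ converges to some $(u,t)$. Missing $X$ is a closed condition on the parameters, so $P(u,t)\in\mathcal P$. Since $y$ lies in the closure of $P(u,t)$, it is not interior to $X'$.

Hence $\inte X'\subset X$. The convex set $X'$ is the closure of its interior, so $X'=X$.
\end{proof}

Now let $A$ be a contraction, and put
\[
\phi_a(x)=\ip xa-h_F(a),\qquad Q(a,c)=\{x:\phi_a(x)>c\}.
\]
From $F=K+AF$ we get $h_F(Ma)=h(Ma)+h_F(a)$, and therefore
\begin{equation}\label{e.phi}
\phi_{Ma}(Ax+\kappa)=\phi_a(x)-\bigl(h(Ma)-\ip\kappa{Ma}\bigr)\qquad(\kappa\in K).
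\end{equation}
In particular $T(Q(Ma,c))=Q(a,c)$. The open half-spaces missing $F$ are the $Q(a,c)$ with $c\geq0$. So Theorem \ref{t.convex} and Observation \ref{o.core} prove Theorem \ref{t.bounded}(b).

Suppose also that $A$ is conformal. Then $M=\mu O$, where $\mu>1$ and $O^{k_i}\to I$ for some sequence $k_i\to\infty$. Every point of $Q(a,0)$ lies in
\[
Q(M^{k_i}a,c)=Q(O^{k_i}a,\mu^{-k_i}c)
\]
for large $i$. So every $c$ in (b) can be replaced by $0$ without changing the set $X$. By compactness, each boundary point $x$ of $X$ then has a unit vector $a$ with $\phi_a(x)=0$ and $\phi_a\leq0$ on $X$. The hyperplane $\phi_a=0$ meets $F$, so $F$ is inscribed in $X$. This proves the `if' direction of Theorem \ref{t.bounded}(c), and its last sentence.

\section{The nonconvex case}\label{s.nonconvex}

\subsection{Characterizing all resilient sets}

For a nonempty open convex set $C$, put $\gamma_C(v)=-\inf_{x\in C}\ip xv$. For two such sets, $C\subset H$ is equivalent to $\gamma_C\leq\gamma_H$. We also have
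\[
\gamma_{T(C)}(v)=\gamma_C(Mv)+h(Mv)+\ip b{Mv}.
\]
This gives a cancellation rule.

\begin{observ}\label{o.cancel}
If $C$ and $H$ are nonempty open convex sets and $T(C)\subset T(H)$, then $C\subset H$.\qed
\end{observ}

For a sequence $\kappa_1,\kappa_2,\ldots$ in $K$, let
\[
H(\kappa_1,\kappa_2,\ldots)=\bigcup_{m\geq1}\ \sum_{j=1}^mA^{-j}(\kappa_j-U).
\]
Each summand is open and has $0$ in its closure. So the union is increasing, and $H=H(\kappa_1,\kappa_2,\ldots)$ is open and convex, with
\begin{equation}\label{e.gamma}
\gamma_H=\sum_{j\geq1}f_j,\qquad f_j(v)=h(M^jv)-\ip{\kappa_j}{M^jv}\geq0.
\end{equation}
Directly from the definitions, for $\kappa_1 \in K$,
\begin{equation}\label{e.shift}
T\bigl(\sigma(y)+\kappa_1+H(\kappa_2,\kappa_3,\ldots)\bigr)=y+H(\kappa_1,\kappa_2,\ldots).
\end{equation}
The set $\Pi(u)$ is the case $\kappa_j=s(M^ju)$. Writing $C(y,u)=y+\Pi(u)$, we obtain
\begin{equation}\label{e.cap}
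T\bigl(C(\beta(y,u))\bigr)=C(y,u).
\end{equation}
The main point is that these special sequences are enough.

\begin{lemma}\label{l.cap}
If all $\kappa_j$ lie in $U$ and $H=H(\kappa_1,\kappa_2,\ldots)\neq\R^n$, then there is a cap $C$ with $0\in C\subset H$.
\end{lemma}
\begin{proof}
The convex cone $D=\{v:\gamma_H(v)<\infty\}$ is not $\{0\}$, since $H$ lies in a half-space. Choose $u\neq0$ in its relative interior, and put
\[
z_j=A^{-j}\bigl(s(M^ju)-\kappa_j\bigr).
\]
Then $\ip{z_j}v\leq f_j(v)$ for all $v$, and $\ip{z_j}u=f_j(u)\geq0$. Given $v\in D$, choose $\ep>0$ with $u-\ep v\in D$. The same inequality at $u-\ep v$ shows that
\[
-\ep^{-1}f_j(u-\ep v)\leq\ip{z_j}v\leq f_j(v).
\]
So $\sum_j\ip{z_j}v$ converges for all $v\in D$. If $\pi$ is the orthogonal projection onto the span of $D$, it follows that $\sum_j\pi z_j$ converges.

Choose $N\geq 1$ so large that $\zeta=\sum_{j>N}\pi z_j$ satisfies $\kappa_1-A\zeta\in U$, and let $z=z_1+\dots+z_N+\zeta$. Then
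\[
z=A^{-1}\bigl(s(Mu)-(\kappa_1-A\zeta)\bigr)+z_2+\dots+z_N\in\Pi(u),
\]
so the cap $C=\Pi(u)-z$ contains $0$. For $v\in D$, line \eqref{e.gamma} gives
\[
\gamma_C(v)=\sum_j\bigl(f_j(v)-\ip{z_j}v\bigr)+\ip zv=\gamma_H(v).
\]
Outside $D$ we have $\gamma_H=\infty$. Thus $\gamma_C\leq\gamma_H$, and $C\subset H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.all}]
The `if' direction follows from \eqref{e.cap}. Let $X$ be resilient, let $Y=X^C$, and take $y_0\in Y$. It suffices to find $(y,u)$ with $y_0\in C(y,u)$ and $C(\beta^k(y,u))\subset Y$ for all $k\in\Z$.

Since $Y\subset T(Y)$, we can successively choose $\kappa_j\in U$ so that $y_j=\sigma(y_{j-1})+\kappa_j$ lies in $Y$. Put $H_k=y_k+H(\kappa_{k+1},\kappa_{k+2},\ldots)$. We have
\[
y_k+\sum_{j=1}^mA^{-j}(\kappa_{k+j}-U)=T^m(\{y_{k+m}\})\subset Y
\]
for every $m$, so $H_k\subset Y$. In particular $H_0\neq\R^n$, and Lemma \ref{l.cap} gives a cap with $y_0\in C(y,u)\subset H_0$.

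For $k\geq0$, lines \eqref{e.shift} and \eqref{e.cap} give
\[
T^k\bigl(C(\beta^k(y,u))\bigr)=C(y,u)\subset H_0=T^k(H_k).
\]
So $C(\beta^k(y,u))\subset H_k\subset Y$ by Observation \ref{o.cancel}. In the other direction, $C(\beta^{-k}(y,u))=T^k(C(y,u))\subset T^kY=Y$.
\end{proof}

\subsection{The shapes of caps}

The function $\delta$ can be written as
\begin{equation}\label{e.delta}
\delta(u,v)=\min_{\kappa\in K}\Bigl[\bigl(h(u)-\ip\kappa u\bigr)+\bigl(h(v)-\ip\kappa v\bigr)\Bigr].
\end{equation}
Thus $\delta(u,v)=0$ exactly when $u$ and $v$ are normals of $K$ at a common point. It also follows that multiplying $u$ and $v$ by positive numbers does not affect the convergence of the series in \eqref{e.star}.

For $\Pi(u)$, the functions in \eqref{e.gamma} satisfy $f_j(u)=0$. So \eqref{e.delta} gives $\gamma_{\Pi(u)}(v)\geq\sum_j\delta(M^ju,M^jv)$, and we obtain the following.

\begin{observ}\label{o.flat}
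If $\sum_j\delta(M^ju,M^jv)=\infty$ for every $v$ outside the ray $\R_{\geq0}u$, then $\Pi(u)$ is the half-space $P(u,0)$.\qed
\end{observ}

When $A$ is a contraction, the series always diverges for $v=-u$, since its terms are widths of $K$ multiplied by $|M^ju|\to\infty$. So under \eqref{e.star} all caps are half-spaces, and Theorem \ref{t.all} shows that every resilient set is convex. This is the `if' direction of Theorem \ref{t.bounded}(a).

Pegden's two other cases can be recovered in the same way. Suppose that $K$ is the ball of radius $r$ about the origin and that $\sigma$ is an isometry. Choose the origin so that $Ab=b$. All caps are half-spaces by Observation \ref{o.flat}. For $|u|=1$, line \eqref{e.half} gives $T^{-1}P(u,t)=P(Au,t+\ip bu+r)$. The orbit of $P(u,t)$ therefore covers $\R^n$ unless $\ip bu=-r$. This is the constant-angle condition of \cite{peg}.

Suppose instead that $K$ is arbitrary and that all eigenvalues of $A$ have modulus $>1$. We may take $b=0$. Then $J=\sum_{j\geq1}A^{-j}K$ is compact, and $\Pi(u)=q(u)-\inte J$, where $q(u)=\sum_{j\geq 1}A^{-j}s(M^ju)$. The map $\beta$ acts on the point $y+q(u)$ by $A$. So the resilient sets are exactly the nonempty erosions $e_J(W)$ of sets with $\sigma(W)=W$. For balls and similarities, this is Pegden's correspondence with scale-invariant sets.

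Affine maps also produce caps which are neither bounded nor half-spaces.

\begin{example}\label{x.spool}
Let $K$ be the unit disc and $A=\diag(\frac18,\frac12)$. Then $\Pi=\Pi((1,0))$ is the sum of the open ellipses with semiaxes $8^j$ and $2^j$, each with its leftmost point at the origin. We have
\[
\gamma_\Pi((1,t))=\sum_{j\geq1}\Bigl(\sqrt{64^j+4^jt^2}-8^j\Bigr)\leq\frac{t^2}2,
\]
so $\Pi$ lies in the region $x_1>x_2^2/2$. The cap $C=(\frac87,0)+\Pi$ satisfies $T(C)=C$, as do $-C$ and the half-planes $\pm x_2>2$. Hence
\[
X=\{x:|x_2|\leq2\}\setminus(C\cup-C)
\]
is resilient. It is bounded, since $\Pi$ contains the half-strip $x_1\geq64$, $|x_2|\leq2$. It contains the two points $(\frac{22}7,\pm2)$, but not their midpoint.
\end{example}

\section{The bounded case}\label{s.bounded}

In this section $A$ is a contraction. We must construct bounded resilient sets for the `only if' directions of Theorem \ref{t.bounded}(a) and (c). The difficulty is that removing one cap obliges us to remove its whole orbit, and this might erase the feature we were trying to create.

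Let $\mu>1$ be the modulus of an eigenvalue of $M$. Let $V_\mu\subset\R^n$ be the subspace whose complexification is spanned by the eigenvectors with eigenvalues of modulus $\mu$. On $V_\mu$ we have $M=\mu O_\mu$, and the closure of the powers of $O_\mu$ is a compact abelian group $G_\mu$. Every element of $G_\mu$ is a limit of powers $O_\mu^k$ with $k\to+\infty$. Note that $A$ is conformal exactly when some $V_\mu$ is all of $\R^n$.

By the Jordan form, each $a\neq0$ determines a modulus $\mu$, an integer $m\geq0$ and a nonzero vector $a^*\in V_\mu$ such that
\begin{equation}\label{e.jordan}
M^ka=k^m\mu^k\bigl(O_\mu^ka^*+o(1)\bigr)\qquad(k\to+\infty).
\end{equation}
Let $\mu_+$ be the largest modulus, and $d$ the largest size of a Jordan block at that modulus. With $a_\nu$ denoting the component of $a$ in the generalized eigenspace of $\nu$, put
\[
\theta a=\frac1{(d-1)!}\sum_{|\nu|=\mu_+}(\nu^{-1}M-I)^{d-1}a_\nu .
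\]
The linear map $\theta$ takes $\R^n$ onto a nonzero $M$-invariant subspace $V^*\subset V_{\mu_+}$. Whenever $\theta a\neq0$, line \eqref{e.jordan} holds with $\mu=\mu_+$, $m=d-1$ and $a^*=\theta a$.

Call $a$ \emph{safe} at $x$ if $\phi_{ga^*}(x)<0$ for all $g\in G_\mu$. In this case, uniformly on some neighborhood of $x$,
\begin{equation}\label{e.safe}
\phi_{M^ka}\to-\infty\ \text{ as }k\to+\infty,\qquad \phi_{M^ka}\to0\ \text{ as }k\to-\infty.
\end{equation}
Call $x$ \emph{enclosed} if it is an interior point of some bounded convex resilient set.

\begin{lemma}\label{l.enclosed}
Let $\Omega_x=\{a\in V^*:\phi_{ga}(x)<0\text{ for all }g\in G_{\mu_+}\}$. If $0\in\conv\Omega_x$, then $x$ is enclosed. In particular, every point of $\inte F+(V^*)^\perp$ is enclosed.
\end{lemma}
\begin{proof}
The set $\Omega_x$ is an open cone in $V^*$ which omits $0$. So $\theta^{-1}(\Omega_x)$ is an open cone in $\R^n$ consisting of vectors safe at $x$. Its convex hull contains $0$, and hence is $\R^n$. Choose $a_1,\dots,a_l$ in $\theta^{-1}(\Omega_x)$ with $0$ interior to their convex hull.

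By \eqref{e.safe}, for large $c>0$ some neighborhood of $x$ misses all the half-spaces $Q(M^ka_i,c)$, $k\in\Z$. The complement of their union is bounded, convex and resilient. Finally, if $x\in\inte F+(V^*)^\perp$, then $\Omega_x=V^*\setminus\{0\}$.
\end{proof}

\subsection{Wandering directions}

If a direction lies outside all the $V_\mu$, we can isolate one half-space in its orbit.

\begin{lemma}\label{l.wander}
Suppose that $w$ lies in no $V_\mu$. Then there are $k_0\in\Z$, $c>0$, and an enclosed point $x$ with $\phi_{M^{k_0}w}(x)=c$, such that some neighborhood of $x$ misses $Q(M^kw,c)$ for all $k\neq k_0$.
\end{lemma}
\begin{proof}
Let $\mu$ be the modulus with $w^*\in V_\mu$, and put $V=V^*+V_\mu$. Then $w\notin V$. This is clear if $\mu=\mu_+$. If $\mu<\mu_+$, any vector of $V\setminus V_\mu$ grows at the rate $\mu_+$, which $w$ does not.

Every point of $E=\inte F+V^\perp$ is enclosed, and $w$ is safe at each of them. Since $w\notin V$, the function $\phi_w$ is positive somewhere on $E$. By \eqref{e.safe}, there are an open ball in $E$ and an $\ep>0$ such that, on this ball, $\phi_w>2\ep$ and all but finitely many of the $\phi_{M^kw}$ are $<\ep$. The remaining ones are distinct affine functions, so they take distinct values at some point $x$ of the ball. Let $c$ be the largest of these values, and let $k_0$ be its index.
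\end{proof}

If $A$ is not conformal, then such a $w$ exists. Let $X_1$ be a bounded convex resilient set with $x$ in its interior. Then
\[
X_1\setminus\bigcup_{k\in\Z}Q(M^kw,c)
\]
is bounded, convex and resilient. Near $x$ it coincides with the half-space $\phi_{M^{k_0}w}\leq c$, whose boundary misses $F$ because $c>0$. This completes the proof of Theorem \ref{t.bounded}(c).

We turn to (a). Let $u,v$ be independent vectors for which the series in \eqref{e.star} converges, and let $L$ be their span. Suppose first that $L$ is contained in no $V_\mu$.

Convex functions are differentiable almost everywhere. So we can choose $w$ in the open cone spanned by $u$ and $v$ such that $w$ lies in no $V_\mu$, and such that each function $\xi\mapsto h(M^j\xi)$ on $L$, $j\in\Z$, is differentiable at $w$. Rescale $u$ and $v$ so that $w=u+v$. Apply Lemma \ref{l.wander}. Replacing $u,v,w$ by their images under $M^{k_0}$, we may assume that $k_0=0$. With $X_1$ as above, let
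\[
X=X_1\setminus\bigcup_{k\in\Z}C(\beta^k(x,w)).
\]
By \eqref{e.phi}, the map $\beta$ preserves the quantity $\phi_a(y)$ attached to a pair $(y,a)$. Hence $C(\beta^k(x,w))\subset Q(M^kw,c)$. So $X$ is a bounded resilient set which coincides near $x$ with the complement of $x+\Pi(w)$.

Suppose that $X$ is convex. It has $x$ as a boundary point and contains all nearby points with $\phi_w\leq c$, so it lies in the half-space $\phi_w\leq c$. Therefore $\Pi(w)$ contains a half-ball $\{y:|y|<\ep,\ \ip yw>0\}$. For a unit vector $\xi\in L$ orthogonal to $w$, this gives
\begin{equation}\label{e.kink}
\gamma_{\Pi(w)}(w+t\xi)\geq\ep t\qquad(t>0).
\end{equation}

On the other hand, write $\gamma_{\Pi(w)}=\sum f_j$ as in \eqref{e.gamma}. Since $w=u+v$, we have $f_j(u)+f_j(v)=\delta(M^ju,M^jv)$. So $\sum f_j$ is finite on the cone spanned by $u$ and $v$, which is a neighborhood of $w$ in $L$. On $L$, each $f_j$ is convex and is differentiable at $w$, where it takes its minimum value $0$. Thus $f_j(w+t\xi)/t$ decreases to $0$ as $t\downarrow0$. By dominated convergence, $\gamma_{\Pi(w)}(w+t\xi)=o(t)$. This contradicts \eqref{e.kink}, so $X$ is not convex.

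\subsection{Recurrent directions}

The remaining case is $L\subset V_\mu$. Write $G=G_\mu$ and $O=O_\mu$. The terms $\mu^j\delta(O^ju,O^jv)$ of our series tend to $0$, so
\begin{equation}\label{e.ridge}
\delta(gu,gv)=0\qquad\text{for all }g\in G.
\end{equation}
(In particular, this case does not occur if all boundary points of $K$ are regular.) Since $h_F(a)=\sum_{i\geq0}h(M^{-i}a)$, it follows that $\xi\mapsto\phi_{g\xi}(x)$ is linear on the cone spanned by $u$ and $v$, for each $g$ and $x$. Let $S$ be the interior of this cone in $L$. For $w\in S$, let $\bar w$ be the Haar average of $gw$ over $G$, and put
\[
Z_w=\{x:\phi_{gw}(x)\leq0\text{ for all }g\in G\}.
\]
The interior of $Z_w$ is given by the strict inequalities, and it contains $\inte F$. Two different vectors of the orbit $Gw$ never lie on the same ray. So at a regular point of $Z_w$, equality holds for exactly one vector $gw$.

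The elements of $G$ act as scalars on each complex eigenspace of $M$ in $V_\mu$. Hence, for $w\in L$ outside finitely many lines, $gw=w$ implies that $g$ is the identity on $L$. By moving $u$ and $v$ close to a generic vector of $S$, we may assume that this holds for all $w\in S$. We may also assume that one of the following holds, for a suitable vector $\eta$:
\begin{enumerate}
\item[(i)] $\eta\perp V^*$, and $\ip\eta w>0$ for all $w\in S$;
\item[(ii)] $L\subset V^*$, and $\ip\eta{\bar w}>0$ for all $w\in S$;
\item[(iii)] $L\subset V^*$, and $\bar w=0$ and $\ip\eta w>0$ for all $w\in S$.
\end{enumerate}
Indeed, (i) can be arranged if $L\not\subset V^*$. Otherwise we get (iii) or (ii), according as averaging does or does not vanish on $L$.

Put $E=\inte F+\R_{\geq0}\eta$. In each case, every $w\in S$ has some $g$ with $\ip\eta{gw}>0$. So the open convex set $E$ is not contained in $Z_w$, and therefore it contains regular points of $Z_w$.

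\begin{lemma}\label{l.offridge}
There are $w\in S$, $g\in G$, and a regular point $x\in E$ of $Z_w$ such that $\phi_{gw}(x)=0$ and $\phi_{gu}(x)\neq0$.
\end{lemma}
\begin{proof}
Suppose not, and take independent $w,w'\in S$. Let $x\in E$ be a regular point of $Z_w$, with $\phi_{gw}(x)=0$. Then $\phi_{gu}(x)=0$, and so $\phi_{gw'}(x)=0$ by linearity. Thus $x\notin\inte Z_{w'}$.

Since regular points are dense, the convex set $E\cap\inte Z_{w'}$ misses the boundary of $Z_w$. It contains $\inte F$, so it lies in $\inte Z_w$. By symmetry, $E\cap\inte Z_w=E\cap\inte Z_{w'}$. But then the distinct hyperplanes $\phi_{gw}=0$ and $\phi_{gw'}=0$ both support $Z_w$ at the regular point $x$, a contradiction.
\end{proof}

Take $w,g,x$ from the lemma, and replace $u,v,w$ by their images under $g$. This affects neither averages nor the property of stabilizers noted above. Rescale so that $w=u+v$. After exchanging $u$ and $v$ if necessary, we have
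\[
\phi_u(x)=\tau>0,\qquad\phi_v(x)=-\tau,\qquad\phi_{gw}(x)<0\ \text{ unless }gw=w.
\]

We claim that $x$ is enclosed. In case (i) this is the last statement of Lemma \ref{l.enclosed}. In the other two cases $\mu=\mu_+$, and we consider $w'=w+\ep v$. For $g$ near the stabilizer of $w$, we have $\phi_{gv}(x)<0$ and $\phi_{gw}(x)\leq0$. For all other $g$, the values $\phi_{gw}(x)$ are bounded above by a negative constant. So $w'\in\Omega_x$ for small $\ep>0$, and hence $\bar w'\in\conv\Omega_x$. In case (iii), $\bar w'=0$. In case (ii), the $G$-fixed vector $-\bar w'$ satisfies $\phi_{-\bar w'}<0$ on $E$, so it belongs to $\Omega_x$. Either way $0\in\conv\Omega_x$, which proves the claim.

Let $X_1$ be a bounded convex resilient set with $x$ in its interior. Consider the wedges
\[
W_k=Q(M^ku,\tau/2)\cap Q(M^kv,-\tau/2),\qquad k\in\Z.
\]
By \eqref{e.ridge}, the vectors $M^{k+1}u$ and $M^{k+1}v$ are normals of $K$ at a common point. So \eqref{e.phi} gives $T(W_{k+1})=W_k$. Also $W_k\subset Q(M^kw,0)$ misses $F$. Thus $X=X_1\setminus\bigcup_kW_k$ is a bounded resilient set.

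Choose $p\in F$ with $\phi_w(p)=0$. Then $\phi_u(p)=\phi_v(p)=0$. For $0<t\leq1$, the point $x_t=p+t(x-p)$ is interior to $X_1$ and satisfies
\[
\phi_u(x_t)=t\tau,\qquad\phi_v(x_t)=-t\tau,\qquad\phi_{gw}(x_t)<0\ \text{ unless }gw=w.
\]
The point $x_{1/2}$ lies in the closure of $W_0$, so it is not interior to $X$.

Suppose that $x_t$ is not interior to $X$. Then it is a limit of points $y_i\in W_{k_i}$, and
\[
\phi_{O^{k_i}u}(y_i)>\mu^{-k_i}\tau/2,\qquad\phi_{O^{k_i}v}(y_i)>-\mu^{-k_i}\tau/2.
\]
The first inequality bounds $\mu^{-k_i}$. So along a subsequence $O^{k_i}\to g$ and $\mu^{-k_i}\to\rho$, where $\rho$ is $0$ or an integer power of $\mu$. In the limit,
\[
\phi_{gu}(x_t)\geq\rho\tau/2,\qquad\phi_{gv}(x_t)\geq-\rho\tau/2.
\]
Adding these gives $\phi_{gw}(x_t)\geq0$. Hence $gw=w$, and both are equalities. Then $gu=u$, and so $2t=\rho$.

Therefore $x_t\in\inte X$ for all but countably many $t$, while $x_{1/2}\notin\inte X$. So $X$ is not convex. This completes the proof of Theorem \ref{t.bounded}.\qed

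\subsection{Balls and norms}

\begin{proof}[Proof of Theorem \ref{t.ball}]
We must decide when \eqref{e.star} holds, and for this we may take $h(x)=|x|$. The extreme moduli for $M$ are $\mu_-=1/\Lambda$ and $\mu_+=1/\lambda$. The two meanings of $d$ agree. Below, $c$ and $C$ denote positive constants independent of $j$.

Suppose that $\mu_+>\mu_-^2$, or that $\mu_+=\mu_-^2$ and $d\geq3$. Take $a$ with $\theta a\neq0$, and a nonzero $z\in V_{\mu_-}$. These vectors are independent, because $\mu_+>\mu_-$. Using the inequality $|x+y|+|x-y|-2|x|\leq|y|^2/|x|$, we get
\[
\delta\bigl(M^j(a+z),M^j(a-z)\bigr)\leq\frac{|M^jz|^2}{|M^ja|}\leq C\,j^{1-d}\Bigl(\frac{\mu_-^2}{\mu_+}\Bigr)^j .
\]
This is summable, so \eqref{e.star} fails.

For the converse, let $u,v$ be independent, with span $L$. For nonzero $x,y$ we have
\[
\delta(x,y)=\frac{|x||y|}{|x|+|y|+|x+y|}\,\Bigl|\frac x{|x|}-\frac y{|y|}\Bigr|^2\geq\frac{\min(|x|,|y|)}4\,\Bigl|\frac x{|x|}-\frac y{|y|}\Bigr|^2 .
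\]
Put $m_j=\min(|M^ju|,|M^jv|)$, and let $q_j$ be the minimum of $|M^j\xi|$ over unit vectors $\xi\in L$. The vector $\xi_j=m_j(u/|M^ju|-v/|M^jv|)$ has length at least $c$, because one of its two coefficients is $\pm1$. Therefore
\begin{equation}\label{e.lower}
\delta(M^ju,M^jv)\geq\frac{|M^j\xi_j|^2}{4m_j}\geq c\,\frac{q_j^2}{m_j}.
\end{equation}
We always have $q_j\geq cj^{-n}\mu_-^j$ and $m_j\leq Cj^{d-1}\mu_+^j$. So the series diverges if $\mu_+<\mu_-^2$.

Finally, let $\mu_+=\mu_-^2$ and $d\leq2$. Let $\pi$ be the spectral projection of $M$ for the eigenvalues of modulus $\mu_+$. If $\pi$ vanishes on $L$, then $m_j\leq C\nu^j$ for some $\nu<\mu_+$. If $\pi$ is injective on $L$, then $q_j\geq cj^{-n}\mu_+^j$. In both cases the right side of \eqref{e.lower} is unbounded.

Otherwise $L$ has a basis $z,z'$ with $\pi z=0\neq\pi z'$. The vector $M^jz$ stays in the kernel of $\pi$, while the direction of $M^jz'$ approaches the range of $\pi$. So the angle between the lines they span is bounded away from $0$. By \eqref{e.jordan},
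\[
q_j\geq c\min(|M^jz|,|M^jz'|)\geq c'\mu_-^j
\]
for some $c'>0$. The terms in \eqref{e.lower} are then at least a constant times $j^{1-d}\geq1/j$, and the series diverges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.norm}]
Let the norm be smooth, let $K=rB$, and let $X$ be bounded and resilient under a similarity with $AB=\lambda B$. The map $A/\lambda$ lies in a compact group, so $A$ is conformal. By Observation \ref{o.core} we have $\lambda<1$, and so $F=\frac r{1-\lambda}B$. Smoothness means that $\delta(u,v)>0$ for all independent $u,v$. So \eqref{e.ridge} is impossible, and \eqref{e.star} holds. By Theorem \ref{t.bounded}, $X$ is convex and $F$ is inscribed in it.

Conversely, let $RB$ be inscribed in $X$, with $R>r$. Take $A=(1-r/R)I$, so that $F=RB$. The set $X$ is the intersection of its supporting half-spaces at regular points, and these have the form $\phi_a\leq0$. So $X$ is resilient by Theorem \ref{t.bounded}(b).

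If the norm is not smooth, then $\delta(u,v)=0$ for some independent $u,v$. Thus \eqref{e.star} fails for $A=\frac12I$, and Theorem \ref{t.bounded}(a) gives the required set.
\end{proof}

\section{Further Questions}

Theorem \ref{t.all} describes the resilient sets for every $\sigma$, and Theorem \ref{t.bounded} decides when they are all convex if $A$ is a contraction. If $A$ has an eigenvalue of modulus $>1$, there are always nonconvex ones. To see this, pass to the quotient on which $A$ expands, erode the complement of the fixed point by $J$, and pull back. This leaves one case, involving only unbounded sets, in which we have not decided when convexity is forced.

\begin{question}
For which affine maps with spectral radius $1$ is every resilient set convex?
\end{question}

A bounded set which is similar to one of its Euclidean erosions is similar to all sufficiently small ones, by Pegden's theorem. The affine version of this stronger property has examples which are not obvious. In the space of symmetric matrices with the Frobenius norm, let $P$ be positive definite and let $X=\{S:0\preceq S\preceq P\}$. Its erosion by the ball of radius $r$ is $\{S:rI\preceq S\preceq P-rI\}$, which is an affine copy of $X$ for all small $r$.

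\begin{question}
Which bounded sets are affinely equivalent to their erosions by all sufficiently small balls?
\end{question}

\end{document}
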